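\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eig}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Eigenvalue stability via convexity]{Eigenvalue stability of Hermitian and normal matrices via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

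\begin{document}

\begin{abstract}
Parusi\'nski and Rainer proved that passing from a family of Hermitian or normal matrices to its eigenvalues is continuous in the Sobolev topology $W^{1,q}$, for $1\le q<\infty$. We give a short and elementary proof. Each ordered eigenvalue is a difference of two convex Lipschitz functions, and the derivative of a convex function along a Sobolev map lies between two difference quotients that depend continuously on the map. The normal case follows by taking Hermitian parts. As a by-product we obtain a H\"older modulus of continuity at families of class $C^{1,\beta}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How the eigenvalues of a matrix vary with parameters is a classical question, studied systematically by Rellich \cite{Rel37} and Kato \cite{Kat76}. For Hermitian and normal matrices the spectrum is a Lipschitz function of the matrix, by the inequalities of Weyl \cite{Wey12} and of Hoffman and Wielandt \cite{HW53}. Hence a family of such matrices of Sobolev class $W^{1,q}$ has eigenvalues of class $W^{1,q}$.

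It does not follow that the eigenvalues depend continuously on the family in this topology. Lipschitz functions of one variable act continuously on $W^{1,q}$, by Marcus and Mizel \cite{MM79}, but Lipschitz functions of two variables need not, by Musina \cite{Mus91}. For the eigenvalue map, continuity was established by Parusi\'nski and Rainer \cite{PR26a}, following their work on roots of polynomials \cite{PR24a,PR24b} (see also \cite{PR26b}). Their proof, the only one we are aware of, is an induction on the size of the matrices. It rests on a uniform local block-diagonalization, obtained from the implicit function theorem, and on estimates for the derivatives of the blocks. One parameter is treated first, and several parameters are reached by sectioning and uniform integrability. For normal matrices the induction is carried out a second time, with an auxiliary distance between multivalued curves.

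In this note we replace these steps by one pointwise inequality for convex functions, Lemma~\ref{l:key}. The idea is as follows. If $f$ is convex and Lipschitz and $u$ is a Sobolev map, then, for almost every $x$, the number $\p_j(f\circ u)(x)$ is the derivative at $t=0$ of the \emph{convex} function
\[
t\mapsto f\big(u(x)+t\,\p_j u(x)\big).
\]
This function depends continuously on $(u(x),\p_ju(x))$, and convergence of convex functions forces convergence of their derivatives. This applies to eigenvalues because the sum of the largest $k$ of them is a convex function of the matrix.

The ingredients are known. Convexity of the eigenvalue sums is due to Ky Fan \cite{Fan49}, and writing eigenvalues as differences of convex functions is a standard device; see \cite{HUY95,Rai22}. Squeezing a derivative between difference quotients is the usual proof that derivatives of convex functions converge; cf.\ \cite[Theorems 24.5 and 25.7]{Roc70}. The closest earlier work on the Sobolev side is that of Arendt and Kreuter \cite{AK18}. They prove the chain rule just described (see also \cite{ADM90}), and they show that $u\mapsto\|u\|$ is continuous on vector-valued Sobolev spaces, which is Proposition~\ref{p:convex}(1) for $f$ a norm. Our contribution is the observation that these ideas, together with the identity \eqref{eq:hermpart} for normal matrices, give the theorems of \cite{PR26a} directly. Everything we use is proved below, apart from textbook facts.

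Throughout, $U$ is a bounded open subset of $\R^m$, with no condition on its boundary.

\subsection{Hermitian matrices}

For $A$ in the space $\Herm(d)$ of Hermitian $d\times d$ matrices, let $\la_1(A)\le\dots\le\la_d(A)$ be the eigenvalues, and put $\la^\uparrow:=(\la_1,\dots,\la_d)$. As in \cite{PR26a}, superposition with $\la^\uparrow$ is called the \emph{characteristic map}.

\begin{theorem}[{\cite[Theorem 1.1]{PR26a}}]\label{t:herm}
For every $1\le q<\infty$, the formula $\eig(A):=\la^\uparrow\circ A$ defines a continuous map
\[
\eig: W^{1,q}(U,\Herm(d))\to W^{1,q}(U,\R^d).
\]
\end{theorem}

The same proof gives pointwise convergence of the derivatives.

\begin{theorem}\label{t:ptw}
Suppose that $A,A_n\in W^{1,1}(U,\Herm(d))$, and that $A_n\to A$ and $\p_jA_n\to\p_jA$ almost everywhere, for some $j$. Then $\p_j\eig(A_n)\to\p_j\eig(A)$ almost everywhere.
\end{theorem}

Applied on balls, this contains \cite[Theorem 1.7]{PR26a}, where $A_n\to A$ locally in the Lipschitz norm.

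\subsection{Normal matrices}\label{ss:normal}

The eigenvalues of a matrix $A$ in the set $\Norm(d)$ of normal $d\times d$ matrices form a point $\Lambda(A)$ of the space $\cA_d(\C)$ of unordered $d$-tuples $[z_1,\dots,z_d]$ of complex numbers. Sobolev maps into $\cA_d(\C)$ are defined following Almgren \cite{Alm00}; see \cite[Section 2.1]{DLS11} and \cite[Section 8]{PR26a}. For a unit complex number $\theta$, let $H_\theta([z])\in\R^d$ be the increasing rearrangement of $\re(\theta z_1),\dots,\re(\theta z_d)$. An \emph{Almgren embedding} is a map
\begin{equation}\label{eq:Delta}
\Delta=h^{-1/2}(H_{\theta_1},\dots,H_{\theta_h}):\cA_d(\C)\to\R^{dh},
\end{equation}
where $\theta_1,\dots,\theta_h$ are chosen so that $\Delta$ is bi-Lipschitz onto its image, for the optimal matching distance on $\cA_d(\C)$. The space $W^{1,q}(U,\cA_d(\C))$ consists of the maps $F$ with $\Delta\circ F\in W^{1,q}(U,\R^{dh})$, and its metric is
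\[
\rho^{1,q}_\Delta(F,G):=\|\Delta\circ F-\Delta\circ G\|_{W^{1,q}}.
\]
We regard $W^{1,q}(U,\Norm(d))$ as a metric subspace of $W^{1,q}(U,M_d(\C))$.

\begin{theorem}[{\cite[Theorem 1.8]{PR26a}}]\label{t:normal}
For every $1\le q<\infty$ and every Almgren embedding $\Delta$, the formula $\eig_u(A):=\Lambda\circ A$ defines a continuous map
\[
\eig_u: W^{1,q}(U,\Norm(d))\to\big(W^{1,q}(U,\cA_d(\C)),\rho_\Delta^{1,q}\big).
\]
\end{theorem}

\subsection{Optimality of the results}

As shown in \cite{PR26a}, the map $\eig$ is not uniformly continuous, and it is not continuous for $q=\infty$; see Examples~\ref{ex:unif} and~\ref{ex:infty}. Problem 1.15 of \cite{PR26a} asks for effective moduli of continuity on compact sets, such as balls of $C^{1,\beta}$. Our inequality provides one on convex domains.

\begin{theorem}\label{t:modulus}
Assume that $U$ is convex, $1\le q<\infty$, and $0<\beta\le1$. Let $A\in C^{1,\beta}(\overline U,\Herm(d))$ satisfy
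\[
\|\p_jA(x)\|_2\le M,\qquad \|\p_jA(x)-\p_jA(y)\|_2\le M\|x-y\|_2^\beta
\]
for all $j$ and all $x,y\in U$. If $B\in W^{1,q}(U,\Herm(d))$ and $\delta:=\|A-B\|_{W^{1,q}}\le1$, then
\[
\|\eig(A)-\eig(B)\|_{W^{1,q}}\le C\,\delta^{\beta/(q+\beta)},\qquad C=C(d,m,q,M,\diam U).
\]
\end{theorem}

The exponent is optimal for $q=1$. We do not claim that it is optimal for $q>1$.

\subsection{Structure of the paper}

Section~\ref{s:spaces} recalls the one fact about Sobolev spaces that we need, and Section~\ref{s:convex} contains the inequality for convex functions. Theorems~\ref{t:herm} and~\ref{t:ptw} are deduced in Section~\ref{s:herm}, and Theorem~\ref{t:normal} in Section~\ref{s:normal}. Section~\ref{s:modulus}, which is not needed for these results, contains the proof of Theorem~\ref{t:modulus} and the examples.

\subsection{Notation}

The space $M_d(\C)$ of all complex $d\times d$ matrices carries the Frobenius norm and $\R^d$ the Euclidean norm, both written $\|\cdot\|_2$. The standard basis of $\R^m$ is $e_1,\dots,e_m$. Function norms are taken over $U$, and $\|u\|_{W^{1,q}}=\|u\|_{L^q}+\sum_j\|\p_ju\|_{L^q}$.

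\section{Function spaces}\label{s:spaces}

Let $X$ be a finite-dimensional real normed space and $1\le q<\infty$. We use the description of Sobolev maps by their restrictions to lines \cite[Theorem 2.1.4]{Zie89}: a map $u\in L^q(U,X)$ lies in $W^{1,q}(U,X)$ if and only if some representative is absolutely continuous on the compact segments in $U$ of almost every line parallel to a coordinate axis, and has classical partial derivatives in $L^q$. These derivatives exist almost everywhere and agree with the weak ones. We always work with such a representative.

If $f:X\to\R$ is $L$-Lipschitz, then $f\circ u$ is absolutely continuous on the same segments, and its difference quotients are bounded by $L$ times those of $u$. Since $U$ is bounded, it follows that
\begin{equation}\label{eq:lip}
f\circ u\in W^{1,q}(U)\quad\text{and}\quad|\p_j(f\circ u)|\le L\|\p_ju\|\quad\text{almost everywhere.}
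\end{equation}

\section{Superposition with convex functions}\label{s:convex}

In this section $f:X\to\R$ is convex and $L$-Lipschitz. We fix $j$ and write $u'$ for $\p_ju$. For $u\in W^{1,1}(U,X)$ define the functions
\[
Q_tu:=\frac{f(u+tu')-f(u)}{t}\quad(t\neq0),\qquad \omega_tu:=Q_tu-Q_{-t}u\quad(t>0)
\]
on $U$. Note that $|Q_tu|\le L\|u'\|$, so that $|\omega_tu|\le2L\|u'\|$.

\begin{lemma}\label{l:key}
Let $u,v\in W^{1,1}(U,X)$. At almost every point of $U$ we have $\omega_tu\to0$ as $t\downarrow0$, and, for all $t>0$,
\begin{equation}\label{eq:key}
|(f\circ u)'-(f\circ v)'|\le\omega_tu+\frac{2L}{t}\,\|u-v\|+L\,\|u'-v'\|.
\end{equation}
\end{lemma}

\begin{proof}
By Section~\ref{s:spaces}, the classical derivatives $u'$, $v'$, $(f\circ u)'$, $(f\circ v)'$ exist at almost every $x$. Fix such an $x$. Since $u(x+te_j)=u(x)+tu'(x)+o(t)$ and $f$ is Lipschitz,
\[
Q_tu(x)=\frac{f(u(x+te_j))-f(u(x))}{t}+o(1)\to(f\circ u)'(x)\qquad\text{as }t\to0,
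\]
from both sides. In particular $\omega_tu(x)\to0$. By convexity of $f$, the quotient $Q_tu(x)$ is a nondecreasing function of $t\in\R\setminus\{0\}$. The same holds for $v$. Hence, at $x$ and for $t>0$,
\[
Q_{-t}u\le(f\circ u)'\le Q_tu,\qquad Q_{-t}v\le(f\circ v)'\le Q_tv.
\]
The Lipschitz property gives $|Q_{\pm t}u-Q_{\pm t}v|\le\varepsilon:=\frac{2L}{t}\|u-v\|+L\|u'-v'\|$. So $(f\circ u)'$ lies in the interval $[Q_{-t}u,Q_tu]$, which has length $\omega_tu$, and $(f\circ v)'$ lies within $\varepsilon$ of this interval. This is \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{p:convex}
Let $1\le q<\infty$ and $u,u_n\in W^{1,q}(U,X)$.
\begin{enumerate}
\item If $u_n\to u$ in $W^{1,q}(U,X)$, then $f\circ u_n\to f\circ u$ in $W^{1,q}(U)$.
\item If $u_n\to u$ and $u_n'\to u'$ almost everywhere, then $(f\circ u_n)'\to(f\circ u)'$ almost everywhere.
\end{enumerate}
\end{proposition}

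\begin{proof}
(1) Clearly $\|f\circ u-f\circ u_n\|_{L^q}\le L\|u-u_n\|_{L^q}\to0$. Taking $L^q$ norms in \eqref{eq:key} with $v=u_n$ gives, for every $t>0$,
\[
\limsup_{n\to\infty}\|(f\circ u)'-(f\circ u_n)'\|_{L^q}\le\|\omega_tu\|_{L^q}.
\]
As $t\downarrow0$ the right-hand side tends to $0$ by dominated convergence, because $\omega_tu\to0$ almost everywhere and $|\omega_tu|\le2L\|u'\|\in L^q(U)$. Since $j$ was arbitrary, (1) follows.

(2) At almost every point, \eqref{eq:key} gives $\limsup_n|(f\circ u)'-(f\circ u_n)'|\le\omega_tu$ for all $t>0$. Let $t\downarrow0$.
\end{proof}

\section{Eigenvalue stability for Hermitian matrices}\label{s:herm}

For $0\le k\le d$ put $f_k:=\la_{k+1}+\dots+\la_d:\Herm(d)\to\R$, so that $f_d=0$ and
\begin{equation}\label{eq:dc}
\la_k=f_{k-1}-f_k\qquad(1\le k\le d).
\end{equation}

\begin{lemma}[Ky Fan \cite{Fan49}]\label{l:fan}
We have $f_k(A)=\max_P\Tr(PA)$, where $P$ runs over the orthogonal projections of $\C^d$ of rank $d-k$. In particular, $f_k$ is convex and $\sqrt d$-Lipschitz.
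\end{lemma}

\begin{proof}
We may assume that $k<d$ and, after a unitary conjugation, that $A=\diag(\la_1,\dots,\la_d)$. The diagonal entries $p_i$ of $P$ lie in $[0,1]$ and have sum $d-k$. With $c:=\la_{k+1}$ we get
\[
\Tr(PA)-(d-k)c=\sum_{i=1}^dp_i(\la_i-c)\le\sum_{i>k}(\la_i-c)=f_k(A)-(d-k)c.
\]
Equality holds for the projection onto the last $d-k$ coordinates. Thus $f_k$ is a maximum of linear functionals, each of norm at most $\|P\|_2\le\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:herm} and~\ref{t:ptw}]
By \eqref{eq:dc}, the $k$-th component of $\eig(A)$ is $f_{k-1}\circ A-f_k\circ A$. By Lemma~\ref{l:fan} and \eqref{eq:lip}, both terms belong to $W^{1,q}(U)$ when $A$ is of class $W^{1,q}$. Now apply Proposition~\ref{p:convex}, with $X=\Herm(d)$, to $f_{k-1}$ and $f_k$. Part (1) gives Theorem~\ref{t:herm} and part (2) gives Theorem~\ref{t:ptw}.
\end{proof}

\section{Eigenvalue stability for normal matrices}\label{s:normal}

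\begin{proof}[Proof of Theorem~\ref{t:normal}]
For $|\theta|=1$ consider the real-linear map
\[
R_\theta:M_d(\C)\to\Herm(d),\qquad R_\theta A:=\tfrac12(\theta A+\bar\theta A^*).
\]
If $A$ is normal, then $A=V\diag(z_1,\dots,z_d)V^*$ with $V$ unitary, and therefore $R_\theta A=V\diag(\re(\theta z_1),\dots,\re(\theta z_d))V^*$. This means that
\begin{equation}\label{eq:hermpart}
H_\theta(\Lambda(A))=\la^\uparrow(R_\theta A).
\end{equation}
By \eqref{eq:Delta}, every $A\in W^{1,q}(U,\Norm(d))$ thus satisfies
\[
\Delta\circ\eig_u(A)=h^{-1/2}\big(\eig(R_{\theta_1}A),\dots,\eig(R_{\theta_h}A)\big).
\]
Each $R_{\theta_l}$ induces a bounded real-linear map from $W^{1,q}(U,M_d(\C))$ to $W^{1,q}(U,\Herm(d))$. By Theorem~\ref{t:herm}, the right-hand side therefore belongs to $W^{1,q}(U,\R^{dh})$ and depends continuously on $A$. By the definition of $\rho_\Delta^{1,q}$, this is the assertion.
\end{proof}

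\section{A modulus of continuity and examples}\label{s:modulus}

\begin{proof}[Proof of Theorem~\ref{t:modulus}]
By \eqref{eq:dc} it is enough to estimate $f\circ A-f\circ B$ for $f=f_k$. Let $L=\sqrt d$, fix $j$, and let $0<t\le1$. We first bound $\omega_tA$, which is nonnegative by convexity.

A line in direction $e_j$ that meets $U$ does so in an interval $(a,b)$. On this interval $g:=f\circ A$ is $LM$-Lipschitz. Suppose that $b-a>2t$. For $a+t<x<b-t$ we have $\|A(x\pm t)-A(x)\mp tA'(x)\|_2\le Mt^{1+\beta}$. Setting $G(x):=(g(x+t)-g(x))/t$, we obtain
\[
\omega_tA(x)\le G(x)-G(x-t)+2LMt^\beta .
\]
Since $|G|\le LM$,
\[
\int_{a+t}^{b-t}\big(G(x)-G(x-t)\big)\,dx=\int_{b-2t}^{b-t}G\,dx-\int_a^{a+t}G\,dx\le2LMt.
\]
The rest of $(a,b)$, or all of it if $b-a\le2t$, has length at most $2t$, and $\omega_tA\le2LM$ everywhere. Hence $\int_a^b\omega_tA\,dx\le Ct^\beta$. Using $\omega_tA\le2LM$ again, together with Fubini's theorem, we get $\|\omega_tA\|_{L^q}\le Ct^{\beta/q}$. Now \eqref{eq:key} yields
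\[
\|\p_j(f\circ A)-\p_j(f\circ B)\|_{L^q}\le Ct^{\beta/q}+2L\delta/t+L\delta.
\]
We may assume $\delta>0$ and choose $t=\delta^{q/(q+\beta)}$. As $\|f\circ A-f\circ B\|_{L^q}\le L\delta$, the theorem follows.
\end{proof}

\begin{example}\label{ex:unif}
The following is a smooth variant of \cite[Example 7.2]{PR26a}. For $0\le\beta\le1$ and $x\in(0,2\pi)$ let
\[
A_n(x)=n^{-1-\beta}\begin{pmatrix}0&\sin nx\\ \sin nx&0\end{pmatrix},\qquad
B_n(x)=n^{-1-\beta}\begin{pmatrix}1&\sin nx\\ \sin nx&-1\end{pmatrix}.
\]
Then $\|A_n-B_n\|_{W^{1,q}}$ is a constant multiple of $n^{-1-\beta}$. The largest eigenvalues differ by $n^{-1-\beta}\psi(nx)$, where $\psi=\sqrt{1+\sin^2}-|\sin|$. The derivative of this difference has $L^q$ norm $n^{-\beta}\|\psi'\|_{L^q(0,2\pi)}$, and $\|\psi'\|_{L^q(0,2\pi)}>0$. For $\beta=0$ this shows that $\eig$ is not uniformly continuous. For $\beta>0$ both sequences are bounded in $C^{1,\beta}$, so the exponent in Theorem~\ref{t:modulus} cannot exceed $\beta/(1+\beta)$.
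\end{example}

\begin{example}[{\cite[Example 7.1]{PR26a}}]\label{ex:infty}
By \eqref{eq:lip} and \eqref{eq:dc}, $\eig$ is also well defined and bounded on $W^{1,\infty}$. On $(-1,1)$, the families $\left(\begin{smallmatrix}\varepsilon&x\\x&-\varepsilon\end{smallmatrix}\right)$ converge in $W^{1,\infty}$ as $\varepsilon\downarrow0$. The derivatives of their largest eigenvalues $\sqrt{x^2+\varepsilon^2}$ are continuous, so they do not converge in $L^\infty$ to the derivative of $|x|$. Thus Theorem~\ref{t:herm} fails for $q=\infty$.
\end{example}

\begin{thebibliography}{ADM90}

\bibitem[Alm00]{Alm00}
F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific Monograph Series in Mathematics, vol.~1, World Scientific, 2000.

\bibitem[ADM90]{ADM90}
L.~Ambrosio and G.~Dal~Maso, \emph{A general chain rule for distributional derivatives}, Proc. Amer. Math. Soc. \textbf{108} (1990), 691--702.

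\bibitem[AK18]{AK18}
W.~Arendt and M.~Kreuter, \emph{Mapping theorems for Sobolev spaces of vector-valued functions}, Studia Math. \textbf{240} (2018), 275--299.

\bibitem[DLS11]{DLS11}
C.~De~Lellis and E.~N. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem[Fan49]{Fan49}
K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem[HUY95]{HUY95}
J.-B. Hiriart-Urruty and D.~Ye, \emph{Sensitivity analysis of all eigenvalues of a symmetric matrix}, Numer. Math. \textbf{70} (1995), 45--72.

\bibitem[HW53]{HW53}
A.~J. Hoffman and H.~W. Wielandt, \emph{The variation of the spectrum of a normal matrix}, Duke Math. J. \textbf{20} (1953), 37--39.

\bibitem[Kat76]{Kat76}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

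\bibitem[MM79]{MM79}
M.~Marcus and V.~J. Mizel, \emph{Every superposition operator mapping one Sobolev space into another is continuous}, J. Funct. Anal. \textbf{33} (1979), 217--229.

\bibitem[Mus91]{Mus91}
R.~Musina, \emph{On the continuity of the Nemitsky operator induced by a Lipschitz continuous map}, Proc. Amer. Math. Soc. \textbf{111} (1991), 1029--1041.

\bibitem[PR24a]{PR24a}
A.~Parusi\'nski and A.~Rainer, \emph{Continuity of the solution map for hyperbolic polynomials}, arXiv:2410.01321.

\bibitem[PR24b]{PR24b}
A.~Parusi\'nski and A.~Rainer, \emph{On the continuity of the solution map for polynomials}, arXiv:2410.01326.

\bibitem[PR26a]{PR26a}
A.~Parusi\'nski and A.~Rainer, \emph{Eigenvalue stability of Hermitian and normal matrices}, arXiv:2603.23056.

\bibitem[PR26b]{PR26b}
A.~Parusi\'nski and A.~Rainer, \emph{Natural reparameterization and continuity of the solution map for polynomials}, arXiv:2609.39389.

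\bibitem[Rai22]{Rai22}
A.~Rainer, \emph{Roots of G\r{a}rding hyperbolic polynomials}, Proc. Amer. Math. Soc. \textbf{150} (2022), 2433--2446.

\bibitem[Rel37]{Rel37}
F.~Rellich, \emph{St\"orungstheorie der Spektralzerlegung, I}, Math. Ann. \textbf{113} (1937), 600--619.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[Wey12]{Wey12}
H.~Weyl, \emph{Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen}, Math. Ann. \textbf{71} (1912), 441--479.

\bibitem[Zie89]{Zie89}
W.~P. Ziemer, \emph{Weakly differentiable functions}, Graduate Texts in Mathematics, vol.~120, Springer, 1989.

\end{thebibliography}

\end{document}
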